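\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bA}{\bar{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large\bf Aggregate Excess Demand on the Grassmannian: The Limits of the
Sonnenschein--Mantel--Debreu Theorem in Incomplete Markets}\\[.2in]
{\small\sc Summary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

With complete markets, continuity and Walras' law are the only properties that
aggregate excess demand inherits from utility maximization on a compact set of
prices. Mas-Colell asked whether this remains true when trades are confined to a
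$k$-dimensional subspace of $\R^\ell$ and demand is regarded as a function of that
subspace. This article answers the question for all $k$ and $\ell$. The answer
depends on $\rho=\min(k,\ell-k)$. If $\rho=1$, every continuous function obeying
Walras' law is an aggregate excess demand. If $\rho=2$, every such function is a
uniform limit of aggregate excess demands, but a generic one is not an aggregate
excess demand on any open set. If $\rho\ge3$, aggregate excess demand satisfies an
explicit system of linear partial differential equations of order nine, for any
number of consumers and without smoothness of preferences. Locally, and up to
uniform approximation, these equations are the only further restrictions.\\[.1in]
{\it Some key words:} Aggregation; Cayley operator; Excess demand; Grassmannian;
Incomplete markets.

\section{\small\sc Introduction}

The demand of a single consumer is strongly restricted by utility maximization, and
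a basic problem of general equilibrium theory is to find which restrictions survive
summation over consumers. For complete markets the answer is due to Sonnenschein
(1973), Mantel (1974) and Debreu (1974). On a compact set of positive relative prices
of $\ell$ goods, every continuous function that obeys Walras' law is the aggregate
excess demand of $\ell$ consumers.

When markets are incomplete, the budget hyperplane is replaced by a subspace of
dimension $k<\ell-1$, and excess demand becomes a function on the Grassmannian of
such subspaces. The problem of extending the theorem to this setting goes back to
Mas-Colell (1988). Positive results are available when the assets are fixed and only
prices vary; see Bottazzi and Hens (1996) and Momi (2003) for real assets, and
Gottardi and Hens (1999) for nominal assets. On the Grassmannian itself, Gottardi and
Mas-Colell (2000) (hereafter GM) showed that the value and first derivative at one
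point are restricted only by Walras' law. Chiappori and Ekeland (1999) (hereafter CE)
stated a local decomposition theorem for nonvanishing analytic functions on general
families of subspaces. After Zakalyukin found an error in the proof, the theorem was
confined to families with at most $\ell$ parameters (Chiappori and Ekeland, 2000).
The Grassmannian has dimension $k(\ell-k)$, which exceeds $\ell$ whenever
$2\le k\le\ell-2$ and $\ell\ge5$. These results therefore do not tell us whether an
economy with arbitrarily many consumers obeys any law besides that of Walras.

We show that it does. If there are at least three assets and at least three missing
markets, every individual excess demand is annihilated by the cube of a $3\times3$
determinant of partial derivatives. The equation is linear and does not involve the
consumer's characteristics, so it survives aggregation and passage to limits. In
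particular, there are polynomial functions obeying Walras' law that cannot even be
approximated by aggregate excess demands on any open set. We also prove that these
equations are locally sufficient for approximation, determine the closure of the set
of aggregate excess demands on every compact set of arbitrage free subspaces, and
show that Debreu's exact theorem holds if and only if $k=1$ or $k=\ell-1$.

Section 2 sets out the model. Section 3 describes the two constructions on which the
proofs rest. The results are stated in Section 4 and their scope is discussed in
Section 5. The Appendix contains all the proofs.

\section{\small\sc A General Model of Incomplete Markets}

Fix $1\le k\le \ell-1$, and put $r=\ell-k$ and $\rho=\min(k,r)$. Let $G$ be the
Grassmannian of $k$-dimensional subspaces of $\R^\ell$, and let
\[
G_+=\{L\in G: L\cap\R^\ell_+=\{0\}\}
\]
be the open set of arbitrage free subspaces. We write $P=P_L$ for the orthogonal
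projection on $L$, and $w\gg0$ if all coordinates of $w$ are positive.

A {\it consumer} has an endowment $\omega\gg0$ and a continuous, strictly increasing,
strictly quasi-concave utility function $U$ on $\R^\ell_+$. The corresponding
{\it individual excess demand} is
\[
z(L)=\arg\max\{U(\omega+w): w\in L,\ \omega+w\in\R^\ell_+\},\qquad L\in G_+.
\tag{2.1}
\]
The feasible sets are uniformly bounded for $L$ in a compact subset of $G_+$, and $z$
is continuous by the maximum theorem. An {\it aggregate excess demand} is a finite
sum $Z=\sum_i z_i$ of such functions. It obeys {\it Walras' law}, $Z(L)\in L$.

For example, if $k=\ell-1$ then $L=p^\perp$ for a price vector $p\gg0$, and (2.1) is
the classical model. Next suppose that there are two dates, $\ell-1$ states at the
second date, and $k$ nonredundant assets. Each asset is a vector in $\R^\ell$ listing
minus its price and then its payoffs. The span of these vectors is $L$, and $r$ is
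the number of missing markets.

For compact $K\subset G_+$, let $\Gamma(K)$ be the Banach space of continuous
$Z:K\to\R^\ell$ that obey Walras' law, with the supremum norm. The restrictions of
aggregate excess demands form a convex cone $\cA(K)\subset\Gamma(K)$, since a
consumer can be rescaled. We denote its closure by $\bA(K)$. The problem is to decide
whether $\cA(K)$, or at least $\bA(K)$, equals $\Gamma(K)$.

We use the standard coordinates on $G$. For an $r\times k$ matrix $A$, put
\[
E_A=\begin{pmatrix}I_k\\ A\end{pmatrix},\qquad
F_A=\begin{pmatrix}-A^T\\ I_r\end{pmatrix},\qquad L_A=E_A\R^k .
\tag{2.2}
\]
Then $L_A^\perp=F_A\R^r$ and $\det E_A^TE_A=\det F_A^TF_A$. After a permutation of
the goods, any given subspace has this form. Let $O_+=\{A:L_A\in G_+\}$. This set
contains, for instance, all matrices with negative entries. We often identify $A$
with $L_A$. Walras' law now reads $Z(L_A)=E_AX(A)$, where $X(A)\in\R^k$ is the demand
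for the assets given by the columns of $E_A$.

\section{\small\sc Reweighted and Smoothed Demands}

\subsection{\small\it Reweighting}

Call $u:\R^\ell\to\R$ {\it regular} if it is infinitely differentiable and
$Q_w=-D^2u(w)$ is positive definite for every $w$. Call it {\it strongly regular} if
also $Q_w\ge cI$ for some constant $c>0$. Such a function need not be increasing. Let
$z_u(L)$ be its maximizer over $L$, when there is one. It is characterized by
\[
z_u(L)\in L,\qquad \nabla u\{z_u(L)\}\in L^\perp .
\tag{3.1}
\]
By the implicit function theorem, $z_u$ depends smoothly on $L$ and on any smooth
parameters in $u$, and analytically when the data are analytic. For strongly regular
$u$ it is defined on all of $G$.

Debreu (1974) exploited the fact that a suitable individual excess demand remains one
after multiplication by a positive function. Lemma 1 in the Appendix gives a version
of this fact on $G_+$. To obtain a linear space we also need negative weights, and
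these are not admissible. We produce their effect by moving the endowment instead.
Let $z_a(L)$ maximize $u(a+\cdot)$ over $L$. The point $a+z_a$ depends only on the
plane $a+L$. Hence $a\mapsto a+2z_a$ acts on each such plane as a reflection in a
point. It is an involution, it preserves Lebesgue measure on $\R^\ell$, and it
changes $z_a$ into $-z_a$. For continuous $h$ and continuous, compactly supported
$\phi$, it follows that
\[
\int\phi(a)h(z_a)z_a\,da+\int\phi(a+2z_a)h(-z_a)z_a\,da=0
\tag{3.2}
\]
at every $L$ for which all the $z_a$ exist. When $\phi,h\ge0$, the negative of the
first integral is thus a mixture with nonnegative weights.

\subsection{\small\it Smoothing}

Let $u$ be strongly regular. Let the columns of $E$ and $F$ be bases of $L$ and
$L^\perp$ with $\det E^TE=\det F^TF$, and let $\gamma_\ep$ be the $N(0,\ep^2I_\ell)$
density. As in the formula of Kac (1943) for counting zeros, we spread out the
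solution of (3.1) by setting
\[
\kappa_\ep(w)=\gamma_\ep\{E^T\nabla u(w),F^Tw\}\det(E^TQ_wE).
\tag{3.3}
\]
Lemma 4 shows that this is a probability density which concentrates at $z_u(L)$. In
the coordinates (2.2), write $w=(x,y)$ and $\nabla u(w)=(p',\lambda)$, both in
$\R^k\times\R^r$. Then
\[
\kappa_\ep(w,A)=\gamma_\ep(p'+A^T\lambda,\;y-Ax)\,J_{Q_w}(A),\qquad
J_Q(A)=\det(E_A^TQE_A).
\tag{3.4}
\]
For fixed $w$, the first factor depends on $A$ only through $Ax$ and $A^T\lambda$. By
the Cauchy--Binet formula, the second is a linear combination of products of two
minors of $A$. Here and below the constant $1$ counts as a minor. Each minor of
$A+mn^T$ is affine in $n$, so that, for all $A$ and all $m\in\R^r$,
\[
n\mapsto J_Q(A+mn^T)\ \mbox{ is a polynomial of degree at most two on }\R^k .
\tag{3.5}
\]
All the restrictions on demand found below come from (3.4) and (3.5).

\section{\small\sc Properties of Aggregate Excess Demand}

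Let $\partial=(\partial/\partial A_{ij})$ be the $r\times k$ matrix of partial
derivatives. For a function $f$ of $A$, consider the system
\[
\{\det(M\partial N)\}^3f=0\qquad
\mbox{for all } M\in\R^{3\times r},\ N\in\R^{k\times3},
\tag{4.1}
\]
in the sense of distributions. It is vacuous if $\rho\le2$. If $k=r=3$, it is the
single equation $(\det\partial)^3f=0$, where $\det\partial$ is Cayley's operator.
Equations of determinant type are familiar as range conditions for Radon transforms,
beginning with John (1938). Our first result shows that (4.1) holds in every economy.

\head{Theorem 1:} Let $Z$ be an aggregate excess demand. Then each of the $\ell$
coordinates of $A\mapsto Z(L_A)$ satisfies (4.1) on $O_+$.

\medskip
As an illustration, take $\ell=6$, $k=3$ and $Z(L_A)=(\det A)^3E_Ae_1$, where $e_j$
denotes the $j$th unit vector. This function obeys Walras' law. Cayley's identity
$(\det\partial)(\det A)^s=s(s+1)(s+2)(\det A)^{s-1}$ shows that its first coordinate
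has $(\det\partial)^3Z_1=8640$. Hence $Z$ is not a uniform limit of aggregate excess
demands on any open set. The local theorem first stated by CE therefore cannot be
restored by adding consumers, by dropping smoothness of preferences, or by allowing a
small error. On the other hand, $E_AX(A)$ satisfies (4.1) for every polynomial $X$ of
degree at most seven. The first order analysis of GM cannot detect the equations.

The second result identifies $\bA(K)$ for every compact $K$. For a positive definite
$\ell\times\ell$ matrix $Q$, let $\det(Q|L)=\det(E^TQE)$, where the columns of $E$
are an orthonormal basis of $L$. For $\alpha,\beta\in\R^\ell$, put
\[
S_{\alpha,\beta,Q}(L)=\det(Q|L)\exp\{(|P\alpha|^2-|P\beta|^2)/2\}\,P\alpha .
\tag{4.2}
\]

\head{Theorem 2:} Let $K\subset G_+$ be compact.\\
(i) The cone $\bA(K)$ is a linear space. It is the closed linear span of the
functions (4.2).\\
(ii) If $\rho=2$, then $\bA(K)=\Gamma(K)$.

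\medskip
Thus every restriction that is preserved under uniform limits is a consequence of
linear equalities. The next result shows that locally these equalities are exactly
(4.1).

\head{Theorem 3:} Let $\rho\ge3$, let $O\subset O_+$ be open and convex, and let $Z$
be a continuous function on $O$ that obeys Walras' law. Then $Z\in\bA(K)$ for every
compact $K\subset O$ if and only if each coordinate of $Z$ satisfies (4.1) on $O$.

\medskip
It remains to consider exact decomposition.

\head{Theorem 4:} Let $K\subset G_+$ be compact.\\
(i) If $\rho=1$, every $Z\in\Gamma(K)$ is the aggregate excess demand on $K$ of
$\ell$ consumers.\\
(ii) If $\rho\ge2$, the functions that agree with an aggregate excess demand on some
nonempty open subset of the interior of $K$ form a meagre subset of $\Gamma(K)$.

\medskip
The case $k=\ell-1$ of part (i) is Debreu's theorem. Part (ii) comes from inequality
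(A.4), which bounds the oscillation of aggregate demand by the total volume of trade.
For $K$ with nonempty interior, the four theorems give
\[
\cA(K)=\Gamma(K)\iff\rho=1,\qquad\qquad \bA(K)=\Gamma(K)\iff\rho\le2 .
\]
For general $\rho\ge3$, the illustration above applies with $\det A$ replaced by the
leading $3\times3$ minor.

\section{\small\sc Discussion}

With complete markets, the restrictions on individual demand are nonlinear, and they
disappear once there are as many consumers as goods. With three assets and three
missing markets, some restrictions are linear, and no amount of heterogeneity removes
them. By Fubini's theorem, Theorem 1 also holds for a continuum of consumers whose
demands are jointly measurable and locally bounded by an integrable function. The
restrictions concern the response of demand to payoffs as well as to prices, so they
do not conflict with the results for a fixed asset structure cited in Section 1.

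Two finer questions are not addressed here. For $\rho\ge2$ we describe $\bA(K)$ but
not $\cA(K)$ itself, and we give no bound on the number of consumers needed for a
given accuracy. Also, sufficiency of (4.1) is proved on convex coordinate domains. On
a general compact set the description of $\bA(K)$ is that of Theorem 2(i).

\begin{center}
{\large\sc References}
\end{center}

\begin{description}
\item {\sc Afriat}, S.N. (1967). The construction of utility functions from
expenditure data. {\it Int. Econ. Rev.} {\bf 8}, 67--77.

\item {\sc Bottazzi}, J.-M. \& {\sc Hens}, T. (1996). Excess demand functions and
incomplete markets. {\it J. Econ. Theory} {\bf 68}, 49--63.

\item {\sc Chiappori}, P.-A. \& {\sc Ekeland}, I. (1999). Disaggregation of excess
demand functions in incomplete markets. {\it J. Math. Econ.} {\bf 31}, 111--29.

\item {\sc Chiappori}, P.-A. \& {\sc Ekeland}, I. (2000). Corrigendum to
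`Disaggregation of excess demand functions in incomplete markets'.
{\it J. Math. Econ.} {\bf 33}, 531--2.

\item {\sc Debreu}, G. (1974). Excess demand functions. {\it J. Math. Econ.}
{\bf 1}, 15--21.

\item {\sc Goodman}, R. \& {\sc Wallach}, N.R. (2009). {\it Symmetry,
Representations, and Invariants}. Springer, New York.

\item {\sc Gottardi}, P. \& {\sc Hens}, T. (1999). Disaggregation of excess demand
and comparative statics with incomplete markets and nominal assets.
{\it Econ. Theory} {\bf 13}, 287--308.

\item {\sc Gottardi}, P. \& {\sc Mas-Colell}, A. (2000). A note on the decomposition
(at a point) of aggregate excess demand on the Grassmannian. {\it J. Math. Econ.}
{\bf 33}, 463--73.

\item {\sc H\"ormander}, L. (1990). {\it An Introduction to Complex Analysis in
Several Variables}, 3rd ed. North-Holland, Amsterdam.

\item {\sc John}, F. (1938). The ultrahyperbolic differential equation with four
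independent variables. {\it Duke Math. J.} {\bf 4}, 300--22.

\item {\sc Kac}, M. (1943). On the average number of real roots of a random algebraic
equation. {\it Bull. Am. Math. Soc.} {\bf 49}, 314--20.

\item {\sc Kannai}, Y. (1974). Approximation of convex preferences.
{\it J. Math. Econ.} {\bf 1}, 101--6.

\item {\sc Mantel}, R. (1974). On the characterization of aggregate excess demand.
{\it J. Econ. Theory} {\bf 7}, 348--53.

\item {\sc Mas-Colell}, A. (1988). Four lectures on the differentiable approach to
general equilibrium theory. In {\it Mathematical Economics (Montecatini Terme,
1986)}, Lecture Notes in Mathematics {\bf 1330}. Springer, Berlin.

\item {\sc Matzkin}, R.L. \& {\sc Richter}, M.K. (1991). Testing strictly concave
rationality. {\it J. Econ. Theory} {\bf 53}, 287--303.

\item {\sc Momi}, T. (2003). Excess demand functions with incomplete markets: a
global result. {\it J. Econ. Theory} {\bf 111}, 240--50.

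\item {\sc Sonnenschein}, H. (1973). Do Walras' identity and continuity characterize
the class of community excess demand functions? {\it J. Econ. Theory} {\bf 6},
345--54.
\end{description}

\begin{center}
{\Large\sc Appendix: Proofs}
\end{center}

Throughout, $K\subset G_+$ is compact, $|\cdot|$ is the Euclidean or Frobenius norm,
and $\cV=\bA(K)\cap\{-\bA(K)\}$. Note that $\cV$ is a closed linear subspace of
$\Gamma(K)$. The utility function in the first lemma is a lower envelope of the kind
used by Afriat (1967) and by Matzkin and Richter (1991).

\head{Lemma 1:} Let $u$ be regular, let $z_u$ be defined on $K$, and suppose that
$\nabla u\gg0$ on $Y=z_u(K)$. If $h$ is continuous and positive on $Y$, then
$h(z_u)z_u$ agrees on $K$ with an individual excess demand. Consequently
$h(z_u)z_u\in\bA(K)$ for every continuous $h\ge0$.

\head{Proof:} The set $Y$ is compact, and $\nabla u(z)\cdot z=0$ on $Y$ by (3.1).
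Taylor's formula on the convex hull of $Y$ gives $c>0$ such that
\[
u(z')-u(z)\le\nabla u(z)\cdot z'-c|z'-z|^2,\qquad z,z'\in Y.
\tag{A.1}
\]
Write $\tilde z=h(z)z$, and let $h_-$ and $h_+$ be the minimum and maximum of $h$.
Put $\Psi(s)=\max(s/h_-,s/h_+)$. This function is continuous and strictly increasing,
with $\Psi(0)=0$ and $\Psi\{h(z)s\}\ge s$ for all real $s$ and all $z\in Y$. For
$s\ge0$, define
\begin{gather*}
m(s)=\min\big[1,\ \inf\{|z'-z|^2: z,z'\in Y,\ |\tilde z'-\tilde z|\ge s\}\big],\\
\vartheta(s)=\eta\int_0^s\!\!\int_0^t m(\sigma)e^{-\sigma}\,d\sigma\,dt .
\end{gather*}
The function $m$ is nondecreasing, and it is positive for $s>0$ by uniform continuity
of $z\mapsto\tilde z$. Hence $w\mapsto\vartheta(|w|)$ is strictly convex, its gradient
has norm at most $\eta$, and $\vartheta(s)\le\eta sm(s)$. Choose $\eta>0$ smaller than
every coordinate of $\nabla u$ on $Y$, and so small that
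$\vartheta(|\tilde z'-\tilde z|)\le ch_-|z'-z|^2$ for all $z,z'\in Y$. Set
\[
v(w)=\min_{z\in Y}\Big[u(z)+
\Psi\big\{\nabla u(z)\cdot w-\vartheta(|w-\tilde z|)\big\}\Big].
\]
The bracket is jointly continuous, and it is strictly increasing and strictly
quasi-concave in $w$. Since $Y$ is compact, $v$ is continuous, strictly increasing and
strictly quasi-concave. By (A.1),
\[
\nabla u(z)\cdot\tilde z'-\vartheta(|\tilde z'-\tilde z|)
\ge h(z')\{u(z')-u(z)\}.
\]
So at $w=\tilde z'$ every bracket is at least $u(z')$, with equality for $z=z'$. Thus
$v(\tilde z')=u(z')$. Now let $L\in K$ and $z=z_u(L)$. If $w\in L$ and
$w\ne\tilde z$, then $\nabla u(z)\cdot w=0$ and hence $v(w)<u(z)=v(\tilde z)$. Take
$\omega\gg0$ with $\omega+\tilde z\gg0$ for all $z\in Y$, and $U=v(\cdot-\omega)$. The
last assertion follows by replacing $h$ with $h+\delta$ and letting
$\delta\downarrow0$.

\head{Lemma 2:} Let $u(w)=c\cdot w-w^TQw/2$, with $c\in\R^\ell$ and $Q$ positive
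definite. Then $h(z_u)z_u\in\cV$ for every continuous $h:\R^\ell\to\R$.

\head{Proof:} Let $\nu$ be a continuous linear functional on $\Gamma(K)$ that is
nonnegative on $\bA(K)$. By the Hahn--Banach theorem, it is enough to show that
$\nu\{h(z_u)z_u\}=0$. For $0\le t\le1$, put
\[
u_t(w)=tu(w)-(1-t)\sum_{j=1}^\ell e^{-w_j},
\]
and let $z_{t,a}(L)$ maximize $u_t(a+\cdot)$ over $L\in G_+$. Each $u_t$ is regular.
The maximizer exists for $t>0$ by strong regularity. It exists for $t=0$ because every
nonzero vector of $L$ has a negative coordinate, so that $u_0(a+w)\to-\infty$ as
$|w|\to\infty$ in $L$. It is continuous in $(t,a,L)$, and analytic for $0<t<1$.

Choose $R\ge1$ such that $|a+2z_{t,a}(L)|\le R$ whenever $|a|\le1$, $0\le t\le1$ and
$L\in K$. Since $\nabla u_0\gg0$, compactness gives $t_0>0$ such that
$\nabla u_t\{a+z_{t,a}(L)\}\gg0$ for $t\le t_0$, $|a|\le R$ and $L\in K$.

Fix $t\le t_0$. Apply (3.2) to $u_t$, with $h\ge0$ and with $\phi\ge0$ supported in
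the unit ball and positive at $0$. Because the reflection is an involution, both
integrands vanish on $K$ when $|a|>R$. When $|a|\le R$, both belong to $\bA(K)$ by
Lemma 1, applied to $u_t(a+\cdot)$. Applying $\nu$ to (3.2), we find that two
continuous nonnegative functions of $a$ have integrals that sum to zero. Both
functions vanish, and at $a=0$ we get
\[
\nu\{h(z_{t,0})z_{t,0}\}=0,\qquad 0\le t\le t_0 .
\]
By linearity this holds for all continuous $h$. If $h$ is a polynomial, the left side
is analytic in $t\in(0,1)$, since $K$ is compact, and it is continuous on $[0,1]$. It
therefore vanishes at $t=1$. The Weierstrass theorem extends this to continuous $h$.

\head{Lemma 3:} Let $Q$ be positive definite. Let $H$ be continuous on
$\R^\ell\times\R^\ell$, and suppose that $|H(z,p)|e^{|z|+|p|}$ is bounded for
$z\in L$, $p\in L^\perp$ and $L\in K$. Then $\cV$ contains the function
\[
R_{H,Q}(L)=\det(Q|L)\int_L\int_{L^\perp}H(z,p)\,z\,dp\,dz .
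\tag{A.2}
\]

\head{Proof:} Let $z_c=z_u$ for the function $u$ of Lemma 2. The linear map
$(z,p)\mapsto c=Qz+p$ from $L\oplus L^\perp$ to $\R^\ell$ is block triangular, with
determinant $\det(Q|L)$. By (3.1), its inverse is $c\mapsto(z_c,c-Qz_c)$. Hence
\[
R_{H,Q}=\int_{\R^\ell}H(z_c,c-Qz_c)\,z_c\,dc .
\]
For each $c$ the integrand lies in $\cV$ by Lemma 2. As an element of $\Gamma(K)$ it
is continuous in $c$, and its norm decays exponentially in $|c|$. So the integral lies
in $\cV$.

\head{Lemma 4:} For strongly regular $u$, the function $\kappa_\ep$ of (3.3) is a
probability density on $\R^\ell$. It converges weakly to the point mass at $z_u(L)$ as
$\ep\to0$.

\head{Proof:} Put $T(w)=\{E^T\nabla u(w),F^Tw\}$. The equation $T(w)=(E^Tb,y)$ says
that $w$ maximizes $u(w)-b\cdot w$ on the plane $F^Tw=y$. Thus $T$ is a bijection of
$\R^\ell$. Moreover,
\[
DT(w)\,(E\ \ F)=\begin{pmatrix}-E^TQ_wE&-E^TQ_wF\\0&F^TF\end{pmatrix},
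\qquad |\det(E\ \ F)|=\det F^TF .
\]
Hence $|\det DT(w)|=\det(E^TQ_wE)>0$, and $T$ is a diffeomorphism. It follows that
$\kappa_\ep$ is the density of $T^{-1}(\ep\zeta)$ for a standard normal vector
$\zeta$. Finally, $T^{-1}(0)=z_u(L)$.

\medskip
The next lemma is a form of the known approximation of convex preferences by concave
utilities (cf. Kannai (1974)). We prove the version that we need.

\head{Lemma 5:} For every individual excess demand $z$ there are strongly regular
$u_n$ such that $z_{u_n}\to z$ pointwise and boundedly on $K$.

\head{Proof:} Let $R$ bound the norms of all feasible trades in (2.1) for $L\in K$.
Fix $n\ge2$, and consider the nested compact convex sets
\[
Y_j=\{w:|w|\le R,\ \omega+w\in\R^\ell_+,\ U(\omega+w)\ge U(\omega)+j/n\},
\qquad j=0,\ldots,J,
\]
where $Y_J$ is the last nonempty one. The function
\[
\Phi(w)=\sum_{j=0}^Jn^{-j}\dist(w,Y_j)^2+n^{-J-1}|w|^2
\]
is strongly convex and has a Lipschitz gradient. Convolution with a sufficiently
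narrow even mollifier therefore gives a strongly regular $u_n$ with
$\Phi\le-u_n\le\Phi+n^{-J-1}$. Let $L\in K$, and let $j$ be the largest index with
$z(L)\in Y_j$. Then $\Phi\{z(L)\}\le8R^2n^{-j-1}$, and so
$\Phi\{z_{u_n}(L)\}\le(8R^2+1)n^{-j-1}$. Hence
\[
\dist\{z_{u_n}(L),Y_j\}^2\le(8R^2+1)/n ,
\]
which proves boundedness. On $Y_j$ we have $U(\omega+w)\ge U\{\omega+z(L)\}-1/n$. So
every limit point of $z_{u_n}(L)$ is feasible and optimal in (2.1), and equals $z(L)$.

\head{Proof of Theorem 1:} Write $\Omega=\det(M\partial N)$ and
$\langle\Xi,A\rangle=\tr(\Xi^TA)$. We first show that, for every real $r\times k$
matrix $\Xi$ of rank at most two,
\[
\Omega^3\{e^{i\langle\Xi,A\rangle}J_Q(A)\}=0 .
\tag{A.3}
\]
The left side equals $e^{i\langle\Xi,A\rangle}\{\det(iM\Xi N+M\partial N)\}^3J_Q$.
Multiplying $M$ on the left by a rotation of $\R^3$ leaves $\Omega$ unchanged. Since
the $3\times3$ matrix $M\Xi N$ is singular, we may thus assume that its first row is
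zero. Let $m^T$ be the first row of $M$. The first row of $iM\Xi N+M\partial N$ is
then $m^T\partial N$, whose entries are derivatives in directions of the form $mn^T$.
All entries of the matrix commute. Expanding the determinant along its first row, we
see that each term of its cube contains three such derivatives. By (3.5) they
annihilate $J_Q$, which proves (A.3).

Let $u$ be strongly regular and fix $w$. By Fourier inversion, the first factor in
(3.4) is an integral over $(\xi,\eta)\in\R^k\times\R^r$ of the functions
$\exp(i\langle\lambda\xi^T-\eta x^T,A\rangle)$. The weight is free of $A$ and has
Gaussian decay, so we may differentiate under the integral. As $\lambda\xi^T-\eta x^T$
has rank at most two, (A.3) gives $\Omega^3\kappa_\ep(w,\cdot)=0$.

Let $g$ be continuous, compactly supported, and equal to a coordinate function on the
compact set $z_u(G)$. Then $\int g(w)\kappa_\ep(w,A)\,dw$ satisfies (4.1). By Lemma 4
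it converges pointwise and boundedly to the corresponding coordinate of $z_u(L_A)$.
Such limits preserve (4.1). Lemma 5 extends the conclusion to every individual excess
demand, and linearity extends it to sums.

\head{Proof of Theorem 2:} (i) Let $\cS$ be the closed linear span of the functions
(4.2) in $\Gamma(K)$. For $H(z,p)=\exp(\alpha\cdot z+\beta\cdot p-|z|^2/2-|p|^2/2)$,
the Gaussian integrals in (A.2) give
\[
R_{H,Q}=(2\pi)^{\ell/2}e^{|\beta|^2/2}S_{\alpha,\beta,Q}.
\]
By Lemma 3, $\cS\subset\cV\subset\bA(K)$.

Conversely, let $u$ be strongly regular, and use orthonormal bases in (3.3). The
argument of $\gamma_\ep$ has squared norm $|P\nabla u(w)|^2+|w|^2-|Pw|^2$. Hence
\[
\kappa_\ep(w)Pw=\ep\,\gamma_\ep(w)\,S_{w/\ep,\,\nabla u(w)/\ep,\,Q_w}(L).
\]
Let $g$ be continuous, compactly supported and equal to one on $z_u(G)$. Then
$L\mapsto\int g(w)\kappa_\ep(w)Pw\,dw$ belongs to $\cS$, and by Lemma 4 it converges
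pointwise and boundedly to $z_u$. A bounded sequence that converges pointwise to an
element of $\Gamma(K)$ converges weakly, by the Riesz representation and dominated
convergence theorems. Since $\cS$ is weakly closed, $z_u\in\cS$. The same argument and
Lemma 5 put every individual excess demand in $\cS$. Hence $\bA(K)\subset\cS$.

(ii) The linear span of the functions $e^{sa-tb}$ of $(a,b)$, with $s,t>0$, is an
algebra that separates points and vanishes nowhere. Rescale $\alpha$ and $\beta$ in
(4.2) and apply the Stone--Weierstrass theorem. This shows that $\cS$ contains
$\det(Q|L)\psi(|P\alpha|^2+|P\beta|^2)P\alpha$ for every continuous $\psi$. For
symmetric $B$, the derivative of $\det(I+tB|L)$ at $t=0$ is $\tr(BP)$. Hence, for
every $v\in\R^\ell$, the space $\cS$ contains
\[
\psi(|P\alpha|^2+|P\beta|^2)P\alpha\qquad\mbox{and}\qquad
\psi(|P\alpha|^2+|P\beta|^2)(v\cdot P\alpha)P\alpha ,
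\]
as well as the same functions with $\alpha$ and $\beta$ exchanged.

Let $L_0\in G$ have projection $P_0$. If $k=2$, take $\alpha,\beta$ to be an
orthonormal basis of $L_0$, so that $|P\alpha|^2+|P\beta|^2=2-|P-P_0|^2/2$. Otherwise
$r=2$, and we take an orthonormal basis of $L_0^\perp$, so that
$|P\alpha|^2+|P\beta|^2=|P-P_0|^2/2$. Put
\[
W(L,L_0)=(\delta-|P-P_0|)_+\times
\begin{cases}P&\mbox{if }k=2,\\ P(I-P_0)P&\mbox{otherwise.}\end{cases}
\]
In both cases $W(\cdot,L_0)v\in\cS$ for all $v\in L_0$ and $\delta>0$.

The matrix $W$ is positive semidefinite and vanishes on $L^\perp$. Its integral with
respect to the invariant probability measure $dL_0$ on $G$ commutes with all
orthogonal maps that preserve $L$. So this integral equals $c_\delta P$, where
$c_\delta>0$ does not depend on $L$. In particular, the integral of the operator norm
of $W$ is at most $\int\tr W\,dL_0=kc_\delta$. Given $Z\in\Gamma(K)$, extend it
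continuously to $G$ and apply $P$, so that Walras' law holds on $G$. The function
$c_\delta^{-1}\int W(\cdot,L_0)Z(L_0)\,dL_0$ lies in $\cS$, and its distance from $Z$
is at most
\[
k\sup\{|Z(L_0)-Z(L)|:|P-P_0|\le\delta\}.
\]
This tends to zero with $\delta$, and so $Z\in\cS$.

\head{Proof of Theorem 3:} Necessity follows from Theorem 1. For sufficiency, write
$Z=E_AX$, so that the coordinates of $X$ and of $AX$ satisfy (4.1). Let $\cN$ be the
space of real polynomial maps $X$ with this property.

{\it Step 1: reduction to polynomials.} Put $q(\Xi)=\{\det(M\Xi N)\}^3$ and
$q_{ij}=\partial q/\partial\Xi_{ij}$. Since
$q(\partial)(A_{ij}X_j)=A_{ij}q(\partial)X_j+q_{ij}(\partial)X_j$, the hypothesis is
equivalent to
\[
q(\partial)X_j=0\quad(1\le j\le k),\qquad
\sum_jq_{ij}(\partial)X_j=0\quad(1\le i\le r),
\]
for all $M$ and $N$. These equations are homogeneous, have constant coefficients, and
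are spanned by finitely many of them. By mollifying, we may assume that $X$ is a smooth
solution on a convex open neighbourhood of $K$. We now use the approximation theorem of
Malgrange and Ehrenpreis (H\"ormander, 1990, Section 7.6): on a convex open set, every
smooth solution of a finite system of linear equations with constant coefficients and
zero right side is a locally uniform limit of finite sums of exponential polynomial
solutions. Such solutions are entire. By homogeneity of the equations, the real parts
of their Taylor polynomials at $0$ belong to $\cN$. Hence it is enough to prove that
$E_AX\in\cV$ for all $X\in\cN$.

{\it Step 2: some polynomials in $\cV$.} In the coordinates (2.2), formula (A.2)
becomes
\[
R_{H,Q}(L_A)=J_Q(A)\int_{\R^k}\int_{\R^r}H(E_Ax,F_A\lambda)\,E_Ax\,d\lambda\,dx .
\]
Take $H\{(x,y),(p',\lambda)\}=\psi(x,\lambda)(\eta\cdot y)^i(-\xi\cdot p')^j$, where
$\psi$ is a continuous probability density with compact support. Lemma 3 applies
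because $A$ is bounded on $K$. Shrinking the support of $\psi$ to a point, we find that
\[
J_Q(A)(\eta\cdot Ax)^i(\lambda\cdot A\xi)^jE_Ax\in\cV
\]
for all $x,\xi\in\R^k$, $\eta,\lambda\in\R^r$ and $i,j\ge0$.

We need two classical formulas (Goodman and Wallach, 2009). Write $V^n_\mu$ for the
irreducible polynomial representation of $GL_n$ whose highest weight is the partition
$\mu$. Cauchy's formula says that the polynomials on $n\times k$ matrices form the
representation $\bigoplus_\mu V^n_\mu\otimes V^k_\mu$, the sum being over partitions
with at most $\min(n,k)$ parts. Pieri's formula says that $V^k_\mu\otimes\R^k$ is the
direct sum of the $V^k_{\mu+e_s}$ over those $s\le k$ for which $\mu+e_s$ is a
partition.

By Cauchy's formula, the polynomials $f$ on $\ell\times k$ matrices with
$f(Eh)=(\det h)^2f(E)$ for all $h\in GL_k$ form an irreducible representation of
$GL_\ell$. The functions $\det(E^TQE)$ span a nonzero invariant subspace of it, and so
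span all of it. Hence the span of the $J_Q$ contains every product of two maximal
minors of $E_A$, that is, every product of two minors of $A$.

Let $\cM_0$ be the span of the maps $A\mapsto\phi(Ax,A\xi)x$, where $x,\xi\in\R^k$ and
$\phi$ is a polynomial on $\R^r\times\R^r$. Let $\cM$ be the span of the products of
an element of $\cM_0$ with two minors of $A$. Since powers of linear forms span the
polynomials on $\R^r$, we have shown that $E_AX\in\cV$ for all $X\in\cM$. It remains
to prove that $\cN\subset\cM$.

{\it Step 3: highest weight vectors.} Let $(g,h)\in GL_r\times GL_k$ act on polynomial
maps by $X\mapsto hX(g^TAh)$. The definitions show that $\cN$ and $\cM$ are invariant.
By the two formulas above, the space of all polynomial maps is the direct sum of the
pairwise inequivalent irreducible representations $V^r_\mu\otimes V^k_{\mu+e_s}$. Thus
$\cN$ is a sum of some of them, and it is enough to show that each of these has a
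nonzero vector in $\cM$.

Let $D_a$ be the leading $a\times a$ minor of $A$, with $D_0=1$. Define
$C_s(A)\in\R^k$ by
\[
C_s(A)\cdot v=\det\begin{pmatrix}(A_{ij})_{i<s,\ j\le s}\\ v_1\ \cdots\ v_s
\end{pmatrix},\qquad v\in\R^k .
\]
Each coordinate of $C_s$ is zero or, up to sign, a minor of $A$. The $s$th coordinate
is $D_{s-1}$ and the later ones vanish. Also $(AC_s)_i=0$ for $i<s$, and
$(AC_s)_s=D_s$ if $s\le r$. Upper triangular $g$ and $h$ multiply $C_s$ by
$\prod_{i<s}g_{ii}\prod_{j\le s}h_{jj}$, and multiply $D_a$ by
$\prod_{i\le a}g_{ii}h_{ii}$. Hence a highest weight vector of
$V^r_\mu\otimes V^k_{\mu+e_s}$ is
\[
\Pi C_s,\qquad\mbox{where}\quad
\Pi=D_{s-1}^{-1}\prod_{a=1}^\rho D_a^{\mu_a-\mu_{a+1}} .
\]
Here $\Pi$ is a product of leading minors, because $\mu_{s-1}>\mu_s$ when $s>1$. Write
$\Pi=f\,\Pi'$, where $f=D_1^iD_2^j$ and $\Pi'$ is a product of $n$ leading minors of
size at least three.

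{\it Step 4: if $\Pi C_s\in\cN$ then $n\le2$, and $n\le1$ when $s\ge3$.} We first show
that a product of leading minors violates (4.1) if three or more of its factors have
size at least three. Restrict it to matrices with leading $3\times3$ block $B$, with
$A_{aa}=1$ for $3<a\le\rho$, and with all other entries zero. The result is a nonzero
homogeneous polynomial $\pi(B)$ divisible by $(\det B)^3$. If (4.1) held, we would
have $(\det\partial_B)^3\pi=0$ and hence $\pi(\partial_B)\pi=0$. This is impossible,
because $\pi(\partial_B)\pi$ is a sum of the squared coefficients of $\pi$ with
positive weights.

Now the $s$th coordinate of $\Pi C_s$ is $\Pi D_{s-1}$. This gives $n\le2$ in all
cases, and $n\le1$ if $s\ge4$. If $s=3$, the third coordinate of $A\Pi C_3$ is
$\Pi D_3$, and again $n\le1$.

{\it Step 5: under these bounds, $\Pi C_s\in\cM$.} We have $f=\phi(Ae_1,Ae_2)$ for a
polynomial $\phi$ that involves only the first two coordinates of each argument.
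Suppose first that $s\le2$. Since $C_1=e_1$ and $C_2=A_{11}e_2-A_{12}e_1$, the map
$fC_s$ is a combination of $e_1$ and $e_2$ whose coefficients are polynomials in
$(Ae_1,Ae_2)$. So $fC_s\in\cM_0$, and $n\le2$ gives $\Pi C_s\in\cM$.

Next suppose that $s\ge3$. Differentiate $\phi(Ax,Ae_2)x$ with respect to $x_t$ at
$x=e_1$. The difference quotients lie in a finite dimensional subspace of $\cM_0$, so
\[
X^{(t)}=fe_t+(b\cdot Ae_t)e_1\in\cM_0,\qquad t=1,\ldots,k,
\]
where $b\in\R^r$ is the gradient of $\phi$ in its first argument at $(Ae_1,Ae_2)$.
Only the first two coordinates of $b$ can be nonzero, and those of $AC_s$ vanish.
Therefore
\[
\sum_t(C_s)_tX^{(t)}=fC_s+(b\cdot AC_s)e_1=fC_s .
\]
As $n\le1$, each $\Pi'(C_s)_t$ is zero or, up to sign, a product of two minors. Hence
$\Pi C_s\in\cM$, and the theorem is proved.

\head{Proof of Theorem 4:} (i) For $k=\ell-1$ we recall Debreu's decomposition. Write
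$L=p^\perp$ with $p\gg0$ and $|p|=1$. The function $u_i(w)=w_i-|w|^2/2$ has maximizer
$z_i=Pe_i$. Its gradient there is $e_i-z_i=p_ip\gg0$, so $z_i$ determines $L$. Since
$\sum_ip_iz_i=0$, we have $Z=\sum_i(Z_i+Cp_i)z_i$. The weights are positive on $K$ for
large $C$, and Lemma 1 applies.

Now let $k=1$. Put $\pi_i=e_i+\delta(1,\ldots,1)$, $u_i(w)=-\sum_j\pi_{ij}e^{-w_j}$ and
$z_i=z_{u_i}$, for $i=1,\ldots,\ell$. These maximizers exist on $G_+$, as in Lemma 2.
If $v$ is a unit vector spanning $L$, then $v\cdot z_i(L)$ has the sign of
$v\cdot\pi_i$. For $L\in K$, the largest coordinate of $v$ is bounded below by a
positive constant. So, for small $\delta>0$, the sum $\sum_j(v\cdot z_j)_+^2$ is
positive, and by compactness it is bounded away from zero. Let $W=Z-\sum_iz_i$. Put
$\beta_i=1$ where $W=0$, and elsewhere put
\[
\beta_i=1+|W|\frac{(v\cdot z_i)_+}{\sum_j(v\cdot z_j)_+^2},\qquad v=W/|W| .
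\]
The $\beta_i$ are continuous and positive, and $\sum_i\beta_iz_i=Z$. A nonzero value
of $z_i$ determines $L$, and $\beta_i=1$ where $z_i=0$. Since $K$ is compact,
$\beta_i=h_i(z_i)$ for a continuous $h_i$ on $z_i(K)$. Lemma 1 again applies.

(ii) In one of the charts (2.2), let $B$ be a ball of radius $\delta$ such that the
closed concentric ball $B'$ of radius $2\delta$ lies in $K$. Fix a nonzero real smooth
function $\chi$ with compact support in $B$, and for $\tau\ge1$ put
\[
I_\tau(f)=\int\chi(A)\cos(\tau|A|^2)f(A)\,dA .
\]
Below, $C$ denotes constants that depend only on $\chi$ and $\delta$. We claim that the
first coordinate $Z_1$ of every aggregate excess demand $Z=\sum_iz_i$ satisfies
\[
|I_\tau(Z_1)|\le C\tau^{-1/2}\int_{B'}\sum_i|z_i(L_A)|\,dA .
\tag{A.4}
\]

Let $u$ be strongly regular, and fix $w$ in (3.4). Since $k,r\ge2$, there are unit
vectors $\xi\perp x$ and $\eta\perp\lambda$. Consider a line $A_t=A_0+t\eta\xi^T$ with
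$A_0\in B$. The first factor of (3.4) is constant on it. By (3.5),
$\kappa(t)=\kappa_\ep(w,A_t)$ is a nonnegative polynomial of degree at most two. Also,
$|A_t|^2$ is a monic quadratic in $t$, and $\chi(A_t)=0$ for $|t|\ge2\delta$.
Integration by parts and the boundedness of the Fresnel integrals give
\begin{align*}
\Big|\int\chi(A_t)\cos(\tau|A_t|^2)\kappa(t)\,dt\Big|
&\le C\tau^{-1/2}\max_{|t|\le2\delta}\{\kappa(t)+|\kappa'(t)|\}\\
&\le C\tau^{-1/2}\int_{-\delta}^{\delta}\kappa(t)\,dt .
\end{align*}
The second step uses the equivalence of norms on quadratic polynomials. As
$A_t\in B'$ for $|t|\le\delta$, integration over all parallel lines yields
\[
|I_\tau\{\kappa_\ep(w,\cdot)\}|\le C\tau^{-1/2}\int_{B'}\kappa_\ep(w,A)\,dA .
\]
Let $g$ be continuous, compactly supported and equal to $w_1$ on $z_u(G)$. Multiply by
$|g(w)|$, integrate over $w$, and let $\ep\to0$. By Lemma 4, we obtain (A.4) for the
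single function $z_u$. Lemma 5 and summation over consumers prove the claim.

The functionals $Z\mapsto\tau^{1/2}I_\tau(Z_1)$ on $\Gamma(K)$ have unbounded norms.
Indeed, the functions $Z=\chi(A)\cos(\tau|A|^2)E_Ae_1$, extended by zero, are bounded
in $\Gamma(K)$, and for them $I_\tau(Z_1)\to\frac12\int\chi^2$ as $\tau\to\infty$. By
the Banach--Steinhaus theorem, the set of $Z$ with
$\sup_\tau\tau^{1/2}|I_\tau(Z_1)|<\infty$ is meagre. By (A.4), this set contains every
$Z$ that agrees on $B'$ with an aggregate excess demand. Taking the union over the
finitely many charts, and over balls with rational centres and radii, completes the
proof.

\end{document}
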